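\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
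\newcommand{\Id}{\mathbf{Id}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\unlm}{\underline{\lambda}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}

\begin{document}

\title{Sorting exceptional sequences and the complexity of generic semi-stability for quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 14L24, 68Q25}
\keywords{Generic semi-stability, moment cones, exceptional sequences, real roots, polynomial time}

\begin{abstract}
Let $Q$ be an acyclic quiver with $n$ vertices, $\beta$ a dimension vector, and $\sigma$ an integral weight, all written in binary. The generic semi-stability problem asks whether $Q$ has a $\sigma$-semi-stable representation of dimension $\beta$. The hive polytopes of Chindris--Collins--Kline and Vergne--Walter solve it in time polynomial in the entries of $\beta$, which is exponential in the length of the input.

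We solve the problem in polynomial time for every fixed $n$, and we show that it lies in $\NP\cap\coNP$ when $n$ varies. The same holds for membership in moment cones when the multiplicities of the eigenvalues are written in binary. We also show that there is no strongly polynomial algorithm in the arithmetic model without rounding, even for the Kronecker quiver. The upper bounds come from an algorithm that locates a point in the convex hull of the generic subdimension vectors of $\beta$ by mutating exceptional sequences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The hives of Knutson and Tao \cite{KT} turn the non-vanishing of a Littlewood--Richardson coefficient into the feasibility of a linear program, which can be tested in strongly polynomial time \cite{MNS}. Chindris, Collins, and Kline \cite{CCK} extended this approach to quivers. For a quiver $Q$ and a dimension vector $\beta$, the \emph{moment cone} $\Delta(Q,\beta)$ consists of the tuples $\unlm=(\lambda(x))_{x\in Q_0}$ of spectra of the Hermitian matrices
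\begin{equation}\label{moment-eqn}
\phi_x(W):=\sum_{ta=x}W(a)^*W(a)-\sum_{ha=x}W(a)W(a)^*,\qquad W\in\rep(Q,\beta).
\end{equation}
The main theorem of \cite{CCK} decides membership in $\Delta(Q,\beta)$ in strongly polynomial time when $Q$ is bipartite with the same number of arrows from each source to each sink. Vergne and Walter \cite{VW} proved this for all acyclic quivers.

In these results the input lists all $|\beta|:=\sum_x\beta(x)$ eigenvalues one by one, and the linear programs grow with $|\beta|$. The basic existence question in quiver invariant theory has a much shorter input.

\begin{problem}[\textbf{Generic semi-stability} {\cite[Problem 2]{CCK}}]\label{main-problem}
Given an acyclic quiver $Q$, a dimension vector $\beta$ with positive entries, and $\sigma\in\ZZ^{Q_0}$, decide whether there is a $\sigma$-semi-stable representation of dimension $\beta$.
\end{problem}

This is the membership problem for scalar spectra $\lambda(x)=(\sigma(x),\ldots,\sigma(x))$, but on this input the linear programs have exponential size. Both \cite{CCK} and \cite{VW} leave open whether Problem \ref{main-problem} has a strongly polynomial algorithm. Vergne and Walter point out that their method does not even give ordinary polynomial time, and they treat two quivers, with three and four vertices, directly \cite[Section 4]{VW}. Franks and Makam \cite{FM} raise the same problem in connection with maximum likelihood estimation.

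\subsection{Our results}
A quiver is specified by the number of arrows between each ordered pair of vertices. These numbers, and the entries of $\beta$ and $\sigma$, are written in binary, and $N$ denotes the total length of the input. We write $\gamma\hookrightarrow\beta$ if every representation of dimension $\beta$ has a subrepresentation of dimension $\gamma$.

\begin{theorem}\label{main-thm}
Let $Q$ range over acyclic quivers, and let $n$ be the number of vertices of $Q$.
\begin{enumerate}[\normalfont(1)]
\item There is a deterministic algorithm that computes $\max\{\sigma\cdot\gamma\mid\gamma\hookrightarrow\beta\}$ in time
\[
(n+\log|\beta|)^{O(n)}\,N^{O(1)}.
\]
In particular, for every fixed $n$, Problem \ref{main-problem} can be solved, and the generic dimensions $\hom(\alpha,\beta)$ and $\ext(\alpha,\beta)$ can be computed, in polynomial time.
\item With no restriction on $n$, Problem \ref{main-problem} lies in $\NP\cap\coNP$.
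\item Any algorithm that solves Problem \ref{main-problem} for the Kronecker quiver $\bullet\rightrightarrows\bullet$ using $+,-,\times,\div$ and comparisons needs $\Omega(\log B)$ operations on some input with entries at most $B$ in absolute value. Thus there is no strongly polynomial algorithm in this model.
\end{enumerate}
\end{theorem}

Parts (1) and (2) also hold for quivers with oriented cycles (Remark \ref{cycles-rmk}). For moment cones we obtain the following. Here $K^\beta_{\unlm}$ is the multiplicity in $\CC[\rep(Q,\beta)]$ of the irreducible $\GL(\beta)$-module of highest weight $\unlm$.

\begin{corollary}\label{main-cor}
Let $Q$ be acyclic. Suppose that each $\lambda(x)$ is a sequence of integers given by its $p(x)$ distinct values and their multiplicities, all in binary, and put $p=\sum_xp(x)$. Deciding whether $\unlm\in\Delta(Q,\beta)$, or equivalently whether $K^\beta_{\unlm}>0$, is in $\NP\cap\coNP$ and can be done in time $(p+\log|\beta|)^{O(p)}N^{O(1)}$.
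\end{corollary}

For the quiver $\bullet\to\bullet\leftarrow\bullet$, this tests the positivity of Littlewood--Richardson coefficients in polynomial time for partitions with a bounded number of distinct parts, even when the number of rows is exponential.

Two limitations should be stated. We do not obtain polynomial time when $n$ and $\log|\beta|$ are both unbounded. That remains open, although by part (2) the problem is not $\NP$-hard unless $\NP=\coNP$. Also, part (3) makes no claim about models in which rounding to an integer counts as one operation.

To prove Theorem \ref{main-thm}, we work with the convex hull $P(\beta)$ of the vectors $\gamma\hookrightarrow\beta$, and we test membership in it instead of optimizing over it. Every exceptional sequence of which $\beta$ is a positive combination spans a simplex in $P(\beta)$. In Section \ref{frames-sec} we show that each wall of such a simplex either can be crossed by a mutation of rank two or lies on the boundary of $P(\beta)$. We also show that each coordinate function of the simplex satisfies a one-sided bound on all of $P(\beta)$. This bound controls how quickly the coordinates can change along a line, and it leads to the recursive algorithm of Section \ref{sorting-sec}. The certificates in part (2) are lists of exceptional sequences. To verify them we need short certificates for real roots, which we construct in Section \ref{roots-sec}. The proofs are completed in Section \ref{proof-sec}.

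Our mutations are modeled on those in the algorithm of Derksen and Weyman for the canonical decomposition \cite{DW02}, but we apply them in both directions. The polytope $P(\beta)$ is the Harder--Narasimhan polytope \cite{BKT} of a general representation. Fei \cite{Fei1,Fei2} studied its facets and gave an algorithm for it, and the faces of the cone of effective weights were described in \cite{DW11}. To our knowledge, no bound polynomial in $\log|\beta|$ was known for these methods or for Schofield's recursion \cite{Sch}. The algorithms of \cite{IOS} for an explicitly given representation, and the $\NP\cap\coNP$ theorem of \cite{BCMW} for moment polytopes, have complexity polynomial in the dimensions themselves.

\section{Background on generic subrepresentations}

\subsection{Quivers and the Euler form}
We work over $\CC$. Unless stated otherwise, $Q=(Q_0,Q_1,t,h)$ is an acyclic quiver with $n$ vertices. The simple dimension vectors are denoted by $e_x$, and a dimension vector is \emph{sincere} if all its entries are positive. The Euler form
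\[
\langle\alpha,\beta\rangle=\sum_{x\in Q_0}\alpha(x)\beta(x)-\sum_{a\in Q_1}\alpha(ta)\beta(ha)
\]
satisfies $\langle\ddim V,\ddim W\rangle=\dim\Hom(V,W)-\dim\Ext^1(V,W)$. We write $V\perp W$ if both of these spaces vanish. The category of representations is hereditary. Hence, for fixed $V$, the classes $\{W\mid V\perp W\}$ and $\{W\mid W\perp V\}$ are closed under kernels, cokernels, and extensions, and every indecomposable object of the bounded derived category is a shift of a representation.

Put $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$. If $\langle\rho,\rho\rangle=1$, let $s_\rho$ be the reflection $\alpha\mapsto\alpha-(\alpha,\rho)\rho$. The Weyl group is generated by the $s_{e_x}$, and the \emph{real roots} are the images of the $e_x$ under this group.

\subsection{Generic subdimension vectors and effective weights}
Let $\hom(\alpha,\beta)$ and $\ext(\alpha,\beta)$ be the minimal dimensions of $\Hom(V,W)$ and $\Ext^1(V,W)$ for $V$ and $W$ of dimensions $\alpha$ and $\beta$.

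\begin{theorem}[{\cite[Theorems 3.3 and 5.4]{Sch}}]\label{Schofield-thm}
We have $\gamma\hookrightarrow\beta$ if and only if $\gamma\le\beta$ and $\ext(\gamma,\beta-\gamma)=0$. Moreover,
\[
\hom(\alpha,\beta)=\langle\alpha,\beta\rangle+\ext(\alpha,\beta)=\max_{\gamma\hookrightarrow\beta}\langle\alpha,\gamma\rangle.
\]
\end{theorem}

Define
\[
P(\beta)=\operatorname{conv}\{\gamma\mid\gamma\hookrightarrow\beta\},\qquad C(\beta)=\RR\beta+\RR_{\ge0}P(\beta).
\]
The cone of effective weights $\Eff(Q,\beta)$ consists of the $\sigma\in\RR^{Q_0}$ that are non-positive on $C(\beta)$. Equivalently, $\sigma\cdot\beta=0$ and $\sigma\cdot\gamma\le0$ for all $\gamma\hookrightarrow\beta$.

\begin{theorem}[\cite{King,DW00}]\label{King-thm}
For sincere $\beta$ and $\sigma\in\ZZ^{Q_0}$, the following are equivalent:
\begin{enumerate}[\normalfont(1)]
\item $\sigma\in\Eff(Q,\beta)$;
\item there is a $\sigma$-semi-stable representation of dimension $\beta$;
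\item there is a non-zero semi-invariant of weight $\sigma$ on $\rep(Q,\beta)$;
\item there is $W\in\rep(Q,\beta)$ with $\phi_x(W)=\sigma(x)\Id$ for all $x\in Q_0$.
\end{enumerate}
If these hold and $\sigma\ne0$, then $V\perp W$ for some $V\neq0$ and some $W\in\rep(Q,\beta)$.
\end{theorem}

\subsection{Exceptional sequences}
A sequence $(E_1,\ldots,E_r)$ of representations is \emph{exceptional} if $\End(E_i)=\CC$ and $\Ext^1(E_i,E_i)=0$ for all $i$, and $E_i\perp E_j$ for $i<j$. It is determined up to isomorphism by the dimension vectors $\eps_i=\ddim E_i$. These are positive real roots. They are linearly independent, because their Gram matrix is unitriangular.

Let $\Theta_m$ be the quiver with a sink $1$, a source $2$, and $m$ arrows. We use two known facts.

\begin{theorem}\label{exc-thm}
\begin{enumerate}[\normalfont(1)]
\item {\normalfont(\cite{CB,Rin})} Let $(E,E')$ be an exceptional pair with dimension vectors $\eps,\eps'$. The smallest full subcategory $\mathcal C(E,E')$ that contains $E$ and $E'$ and is closed under kernels, cokernels, and extensions is equivalent to the category of representations of $\Theta_m$, where $m=|\langle\eps',\eps\rangle|$.
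\item {\normalfont(\cite{IS}; see \cite[Section 4]{HK})} If $\eps_1,\ldots,\eps_n$ are positive real roots with $\langle\eps_i,\eps_j\rangle=0$ for $i<j$, then they are the dimension vectors of an exceptional sequence.
\end{enumerate}
\end{theorem}

\section{Frames, flips, and inequalities for $P(\beta)$}\label{frames-sec}

\subsection{Frames}
In this section and the next, $\beta$ need not be sincere.

\begin{definition}
A \emph{frame} of $\beta$ is the sequence $\E=(\eps_1,\ldots,\eps_r)$ of dimension vectors of an exceptional sequence $(E_1,\ldots,E_r)$ such that $\beta=\sum_ib_i\eps_i$ with positive integers $b_i$. Let $L$ be its real span. The \emph{levels} $\tau_i$ and the \emph{gaps} $g_k$ are the linear functions on $L$ defined by
\[
\gamma=\sum_{i=1}^r\tau_i(\gamma)\,b_i\eps_i,\qquad g_k=\tau_k-\tau_{k+1}\quad(1\le k<r).
\]
The frame \emph{sorts} $\gamma\in L$ if $g_k(\gamma)\ge0$ for all $k$.
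\end{definition}

If $\beta$ is sincere, the simple dimension vectors form a frame of length $n$, once they are ordered so that the head of each arrow precedes its tail.

Put $u_k=b_1\eps_1+\cdots+b_k\eps_k$. Since $\Ext^1(E_i,E_j)=0$ for $i\le k<j$, Theorem \ref{Schofield-thm} gives $u_k\hookrightarrow\beta$. For every $\gamma\in L$ we have
\begin{equation}\label{expansion-eqn}
\gamma=\tau_r(\gamma)\,\beta+\sum_{k=1}^{r-1}g_k(\gamma)\,u_k .
\end{equation}
Hence a vector that is sorted by some frame lies in $C(\beta)$.

\subsection{Flips}
We recall the exceptional pairs of $\Theta_m$. For $m=0$ they are $(e_1,e_2)$ and $(e_2,e_1)$. For $m\ge1$, there is the \emph{simple pair} $(e_1,e_2)$, for which $\langle e_2,e_1\rangle=-m$. The other pairs $(\eps,\eps')$ satisfy $\langle\eps',\eps\rangle=m$. They are the preprojective pairs $(p_{j+1},p_j)$ and the preinjective pairs $(q_j,q_{j+1})$ for $j\ge0$, where
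\[
p_0=(1,0),\quad p_1=(m,1),\qquad q_0=(0,1),\quad q_1=(1,m),
\]
and both sequences satisfy $v_{j+1}=mv_j-v_{j-1}$. When $m=1$, only $j=0$ occurs. Each non-simple pair has determinant $-1$. The cones spanned by the non-simple pairs have disjoint interiors, and together with the cone $\{b\ge0\mid b_1^2+b_2^2\le mb_1b_2\}$ they cover the positive quadrant.

\begin{definition}
A position $k$ of a frame is \emph{closed} if $m:=-\langle\eps_{k+1},\eps_k\rangle$ is positive and $(b_k,b_{k+1})$ either is a multiple of a real root of $\Theta_m$ or satisfies $b_k^2+b_{k+1}^2\le mb_kb_{k+1}$. Otherwise $k$ is \emph{open}.
\end{definition}

\begin{lemma}\label{flip-lemma}
Let $\E$ be a frame of $\beta$ and let $1\le k<r$.
\begin{enumerate}[\normalfont(1)]
\item If $k$ is open, then $(\eps_k,\eps_{k+1})$ can be replaced by another exceptional pair of $\mathcal C(E_k,E_{k+1})$ so as to give a frame $\E'$ of $\beta$. It spans the same lattice as $\E$, and its gap $g'_k$ is a negative multiple of $g_k$. We call $\E'$ the \emph{flip} of $\E$ at $k$.
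\item If $k$ is closed, there are $V,Y$ in $\mathcal C(E_k,E_{k+1})$ with $\End(V)=\CC$, $V\perp Y$, and $\ddim Y=b_k\eps_k+b_{k+1}\eps_{k+1}$.
\item One can decide whether $k$ is open, and compute the flip, in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\mathcal C(E_k,E_{k+1})$ with the representations of $\Theta_m$, and let $b$ be the class of $b_k\eps_k+b_{k+1}\eps_{k+1}$.

(1) If $m=0$, swap the two vectors. If the pair is non-simple, replace it by the simple pair, in which $b$ has positive coordinates. If the pair is simple, then, since $k$ is open, $b$ lies in the interior of the cone of a unique non-simple pair, and we take that pair. The new sequence is exceptional by the closure properties of perpendicular classes. In each case the change of basis has determinant $-1$. If $c=c_k\eps_k+c_{k+1}\eps_{k+1}$ is the component of $\gamma$ in the span of the pair, then $b_kb_{k+1}g_k(\gamma)=c_kb_{k+1}-c_{k+1}b_k$ is the determinant of $(c,b)$ in that basis. So it changes sign.

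(2) Suppose $b$ is a multiple of a real root. That root is the second member of an exceptional pair $(V,E)$, and we take for $Y$ a direct sum of copies of $E$. Otherwise $b$ is a multiple of an imaginary Schur root $b'$ of $\Theta_m$ \cite{Kac80}. A general representation of dimension $b'$ is stable for some weight \cite[Theorem 6.1]{Sch}, and this weight is non-zero. Theorem \ref{King-thm} gives $V\ne0$ and $Y'$ of dimension $b'$ with $V\perp Y'$, and we take for $Y$ a sum of copies of $Y'$. If $V$ is chosen of minimal dimension, it is simple in the abelian category of objects perpendicular to $Y$, so $\End(V)=\CC$.

(3) Up to sign, the real roots in the span of the pair are the terms of a two-sided sequence with $v_{j+1}=mv_j-v_{j-1}$, two consecutive terms of which are known. This sequence is periodic for $m\le1$ and is an arithmetic progression for $m=2$. For $m\ge3$ it grows exponentially in both directions, so only $O(\log|\beta|)$ terms have to be examined.
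\end{proof}

\subsection{Inequalities}
We now show that a single frame gives information about the whole of $P(\beta)$. The following lemma is the usual mutation construction in the derived category.

\begin{lemma}\label{mutation-lemma}
Let $(E_1,\ldots,E_{i-1})$ be an exceptional sequence, and let $\mathcal Y$ be the class of representations $Y$ with $E_l\perp Y$ for all $l<i$. Let $V\in\mathcal Y$ with $\End(V)=\CC$. Then there are a representation $M$ and an integer $d$ such that
\[
\RHom(M[d],E_l)=0\ \ (l<i),\qquad \RHom(M[d],Y)\cong\RHom(V,Y)\ \ (Y\in\mathcal Y).
\]
\end{lemma}

\begin{proof}
Put $V_i=V$. For $l=i-1,\ldots,1$, define $V_l$ by the triangle
\[
V_l\longrightarrow V_{l+1}\longrightarrow\RHom(V_{l+1},E_l)^*\otimes E_l\longrightarrow V_l[1].
\]
Then $\RHom(V_l,E_l)=0$, and $\RHom(V_l,Y)\cong\RHom(V_{l+1},Y)$ whenever $E_l\perp Y$. So $V_1$ has the two properties required of $M[d]$. Since $\RHom(V_1,E_l)=0$ for all $l<i$, the triangles also give $\End(V_1)\cong\Hom(V_1,V)\cong\End(V)=\CC$. Thus $V_1$ is indecomposable, hence a shift of a representation.
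\end{proof}

\begin{prop}\label{ineq-prop}
Let $\E$ be a frame of $\beta$ of length $r$ with span $L$.
\begin{enumerate}[\normalfont(1)]
\item We have $\tau_1\le1$ and $\tau_r\ge0$ on $P(\beta)\cap L$.
\item For each $i$, either $\tau_i\le1$ on all of $P(\beta)\cap L$, or $\tau_i\ge0$ on all of $P(\beta)\cap L$.
\item If $k$ is closed, then $g_k\ge0$ on $C(\beta)\cap L$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ be any representation of dimension $\beta$. If $\gamma\hookrightarrow\beta$, then $W$ has a subrepresentation $X$ of dimension $\gamma$. For any $M$ we have $\Hom(M,X)\subseteq\Hom(M,W)$ and $\Hom(W/X,M)\subseteq\Hom(W,M)$. By convexity, every $\gamma\in P(\beta)$ therefore satisfies
\begin{equation}\label{basic-ineq}
\langle\ddim M,\gamma\rangle\le\dim\Hom(M,W),\qquad\langle\beta-\gamma,\ddim M\rangle\le\dim\Hom(W,M).
\end{equation}

(1) Take $W=\bigoplus_lE_l^{b_l}$. On $L$ we have $\langle\eps_1,\cdot\rangle=b_1\tau_1$ and $\langle\cdot,\eps_r\rangle=b_r\tau_r$. Also $\dim\Hom(E_1,W)=b_1$ and $\dim\Hom(W,E_r)=b_r$. Apply \eqref{basic-ineq} with $M=E_1$ and with $M=E_r$.

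(2) Keep the same $W$, and apply Lemma \ref{mutation-lemma} to $V=E_i$. Then $\RHom(M[d],E_l)$ vanishes for $l\ne i$, and for $l=i$ it is $\CC$ in degree zero. So $d\in\{0,-1\}$. If $d=0$, then $\langle\ddim M,\cdot\rangle=b_i\tau_i$ on $L$ and $\dim\Hom(M,W)=b_i$. If $d=-1$, then $\langle\ddim M,\cdot\rangle=-b_i\tau_i$ on $L$ and $\Hom(M,W)=0$. The first inequality in \eqref{basic-ineq} gives $\tau_i\le1$ in the first case and $\tau_i\ge0$ in the second.

(3) Take $V$ and $Y$ from Lemma \ref{flip-lemma}(2), and apply Lemma \ref{mutation-lemma} to $V$ with $i=k$. Then $M\perp Y$, and $M\perp E_l$ for $l\ne k,k+1$. Use \eqref{basic-ineq} with $W=Y\oplus\bigoplus_{l\ne k,k+1}E_l^{b_l}$. It shows that $\psi=\langle\ddim M,\cdot\rangle$ is non-positive on $P(\beta)$. Since $\psi(\beta)=0$, it is non-positive on $C(\beta)$.

The function $\psi$ vanishes on $\ddim Y$ and on $\eps_l$ for $l\neq k,k+1$, so $\psi=c\,g_k$ on $L$ for some constant $c$. On the span of $\eps_k$ and $\eps_{k+1}$ it equals $\pm\langle\ddim V,\cdot\rangle$, and the Euler form is non-degenerate there. Hence $c\ne0$. Finally, $c=\psi(u_k)\le0$, so $c<0$.
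\end{proof}

We say that a frame \emph{rejects} $\gamma\in L$ if $g_k(\gamma)<0$ for some closed position $k$. In that case $\gamma\notin C(\beta)$.

The \emph{width} of $\gamma\in C(\beta)$ is
\[
w(\gamma)=\min\{w\ge0\mid\gamma\in\RR\beta+wP(\beta)\}.
\]
It is a convex, piecewise linear function that vanishes exactly on $\RR\beta$. By \eqref{expansion-eqn} and Proposition \ref{ineq-prop}(1), if a frame of length $r$ sorts $\gamma$, then
\begin{equation}\label{width-eqn}
w(\gamma)=\tau_1(\gamma)-\tau_r(\gamma).
\end{equation}

\begin{example}\label{Kronecker-ex}
Let $Q=\Theta_2$, with the sink listed first, and take $\beta=(z+2,z)$ and $\sigma=(-z,z+2)$ for an integer $z\ge1$. The real roots are $(j+1,j)$ and $(j,j+1)$, up to sign. If $z$ is even, the only position of the frame $(e_1,e_2)$ is closed. Since $\sigma=-z(z+2)g_1$, we get $\sigma\in\Eff(Q,\beta)$. If $z=2j+1$, the position is open, and the flip is $((j+2,j+1),(j+1,j))$. For this frame $u_1=(j+2,j+1)$ and $\sigma\cdot u_1=1$, so $\sigma\notin\Eff(Q,\beta)$.
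\end{example}

\section{The sorting algorithm}\label{sorting-sec}

Call a frame \emph{reachable} from $\E$ if it is obtained from $\E$ by a sequence of flips. The goal of this section is the following result.

\begin{theorem}\label{sort-thm}
There is a deterministic algorithm \textsc{Sort} that, given a frame $\E$ of $\beta$ of length $r$ and a rational vector $\gamma$ in its span, returns a reachable frame that either sorts or rejects $\gamma$. Its running time is $(n+\log|\beta|)^{O(r)}$ times a polynomial in the length of the input.
\end{theorem}

\subsection{Description of the algorithm}
If $\E$ already sorts or rejects $\gamma$, return it. This always happens for $r=1$. Otherwise, if $r=2$, return the flip, which sorts $\gamma$ by Lemma \ref{flip-lemma}(1). Now suppose that $r\ge3$.

\smallskip\noindent\emph{Step 1: rounding.}
The vectors of a reachable frame have entries at most $|\beta|$, and they span the same lattice as $\E$. By Cramer's rule, for any reachable frame, the function $b_kb_{k+1}g_k$ takes integer values of absolute value at most $2\,r!\,|\beta|^{r+1}$ on the vectors of $\E$.

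Given $v\in\mathbb Q^r$ and a positive integer $R$, the algorithm of Frank and Tardos \cite{FT} finds in polynomial time a vector $\bar v\in\ZZ^r$ with $\|\bar v\|_\infty\le2^{4r^3}R^{r(r+2)}$ such that $v\cdot z$ and $\bar v\cdot z$ have the same sign for all $z\in\ZZ^r$ with $\|z\|_1<R$. Apply it to the coordinates of $\gamma$ in $\E$, with $R=2r\,r!\,|\beta|^{r+1}+1$. This does not change the sign of any gap of any reachable frame. So we may assume that $\gamma$ is integral, with $(n+\log|\beta|)^{O(1)}$ bits.

\smallskip\noindent\emph{Step 2: choice of a ray.}
The vectors $u_1+\cdots+u_{r-1}$ and $2u_1+u_2+\cdots+u_{r-1}$ are linearly independent modulo $\beta$, and $\gamma\notin\RR\beta$. So we can choose one of them, say $\gamma_0$, such that
\[
\gamma(s):=\gamma+s\gamma_0\notin\RR\beta\qquad\text{for all }s\ge0.
\]
Let $s_0$ be the least positive integer for which $\E$ sorts $\gamma(s_0)$, and set $s=s_0$.

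\smallskip\noindent\emph{Step 3: rounds.}
A round begins with $s>0$ and a frame $(\eps_1,\ldots,\eps_r)$ that sorts $\gamma(s)$. Choose $k$ for which $g_k(\gamma(s))$ is largest. Then $(\eps_1,\ldots,\eps_k)$ is a frame of $u_k$, and $(\eps_{k+1},\ldots,\eps_r)$ is a frame of $\beta-u_k$. A \emph{trial} at $s'\in[0,s)$ consists of the following.
\begin{itemize}
\item Split $\gamma(s')$ into its components in the spans of these two shorter frames.
\item Call \textsc{Sort} on each of the two frames with the corresponding component.
\item Concatenate the two outputs into a frame $\E'$ of $\beta$.
\end{itemize}
If one of the calls rejects, return $\E'$. If $\E'$ sorts $\gamma(s')$, the trial \emph{succeeds}.

Perform trials at $s'=0$, and then at $s'=s-2^j$ for the integers $j$ with $2^j<s$ in decreasing order, until one succeeds. If the trial at $0$ succeeds, return $\E'$. Otherwise begin a new round with the successful $s'$ and its frame $\E'$.

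\smallskip
Any output is correct. Indeed, $\E'$ is obtained by flips at positions other than $k$. A position that is closed in one of the shorter frames is closed in $\E'$, with the same gap. If this gap is negative at $\gamma(s')$, then it is negative at $\gamma(0)$, because it is affine along the ray and is non-negative at $\gamma(s)\in C(\beta)$.

\subsection{Progress in one round}
Since $\gamma_0\in C(\beta)$, the set $\{s\ge0\mid\gamma(s)\in C(\beta)\}$ is a ray $[s_*,\infty)$ with $s_*\le s_0$. On this ray $f(s):=w(\gamma(s))$ is convex, piecewise linear, and positive. Fix a round, with data $s$ and $k$. We use primes for the levels of a frame $\E'$ produced by a trial.

\begin{lemma}\label{compare-lemma}
If the current frame sorts $\xi$, then $\tau'_k(\xi)\ge\tau_k(\xi)$ and $\tau'_{k+1}(\xi)\le\tau_{k+1}(\xi)$.
\end{lemma}

\begin{proof}
The two components of $\xi$ are
\[
\tau_k(\xi)\,u_k+\sum_{l<k}g_l(\xi)\,u_l\qquad\text{and}\qquad\tau_{k+1}(\xi)\,(\beta-u_k)-\sum_{l>k}g_l(\xi)\,(\beta-u_l).
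\]
The function $\tau'_k$ is the last level of a frame of $u_k$, and $u_l\hookrightarrow u_k$ for $l<k$. So $\tau'_k(u_k)=1$, and $\tau'_k(u_l)\ge0$ by Proposition \ref{ineq-prop}(1). Similarly, $\tau'_{k+1}$ is the first level of a frame of $\beta-u_k$, and $u_l-u_k\hookrightarrow\beta-u_k$ for $l>k$. So $\tau'_{k+1}(\beta-u_k)=1$ and $\tau'_{k+1}(\beta-u_l)=1-\tau'_{k+1}(u_l-u_k)\ge0$.
\end{proof}

The next lemma is the key estimate. It uses a standard device from convexity: a one-sided bound on an interval symmetric about a point limits the slope of an affine function in both directions.

\begin{lemma}\label{step-lemma}
Let $0<d\le s-s_*$, and suppose that $f(s\pm d)\le2f(s)$. Then the trial at $s'=s-\delta$ succeeds whenever $0<\delta\le d/(8r)$.
\end{lemma}

\begin{proof}
Put $\omega=2f(s)$. Both points $\gamma(s\pm d)$ lie in $\RR\beta+\omega P(\beta)$. By convexity, there is an affine function $a$ such that
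\[
\gamma(y)-a(y)\beta\in\omega P(\beta)\qquad\text{for all }y\in[s-d,s+d].
\]
To a level $\tau_i$ of a reachable frame we attach the affine function $\ell(y)=\tau_i(\gamma(y))-a(y)$. By Proposition \ref{ineq-prop}(2),
\begin{equation}\label{alternative-eqn}
\text{either $\ell\le\omega$ on all of $[s-d,s+d]$, or $\ell\ge0$ on all of $[s-d,s+d]$.}
\end{equation}
Let $p$ and $q$ be the values at $s$ of the functions attached to $\tau_k$ and $\tau_{k+1}$ in the current frame. Since this frame sorts $\gamma(s)$, Proposition \ref{ineq-prop}(1) gives $0\le q\le p\le\omega$. By \eqref{width-eqn} and the choice of $k$, we have $p-q\ge\omega/(2r)$.

Since $\gamma(s')\in C(\beta)$, neither call rejects. So all gaps of $\E'$ at $\gamma(s')$ are non-negative, except possibly the $k$-th. Let $\ell_1$ and $\ell_2$ be the functions attached to $\tau'_k$ and $\tau'_{k+1}$. It suffices to prove that
\[
\ell_1(s')\ge\frac{p+q}2\ge\ell_2(s').
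\]
By Lemma \ref{compare-lemma}, $\ell_1(s)\ge p$ and $\ell_2(s)\le q$.

Suppose that $\ell_1(s')<(p+q)/2$. Then the slope of $\ell_1$ exceeds $\omega/(4r\delta)\ge2\omega/d$. Hence
\[
\ell_1(s+d)>p+2\omega>\omega,\qquad\ell_1(s-d)<\omega-\frac{2\omega}{d}(d-\delta)\le0,
\]
which contradicts \eqref{alternative-eqn}. Similarly, if $\ell_2(s')>(p+q)/2$, then the slope of $\ell_2$ is less than $-2\omega/d$. This gives $\ell_2(s+d)<0$ and $\ell_2(s-d)>\omega$, again contradicting \eqref{alternative-eqn}.
\end{proof}

\subsection{The running time}
The epigraph of $w$ is the cone generated by $(\pm\beta,0)$ and the vectors $(v,1)$ with $v\hookrightarrow\beta$. By Cramer's rule, it is defined by integral inequalities whose coefficients have $(n+\log|\beta|)^{O(1)}$ bits. After Step 1, the same is true of the epigraph of $f$. So there is an integer $\Lambda=(n+\log|\beta|)^{O(1)}$ with the following properties, where $J=[s_*,s_0+1]$.
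\begin{enumerate}[(a)]
\item We have $r<2^\Lambda$, $s_0<2^\Lambda$, and $2^{-\Lambda}\le f\le2^\Lambda$ on $J$.
\item The slopes of $f$, and of the functions $y\mapsto g_l(\gamma(y))$ for reachable frames, are at most $2^\Lambda$ in absolute value.
\item The number $s_*$, and the zeros of the non-constant functions $y\mapsto g_l(\gamma(y))$, are rational with denominators at most $2^\Lambda$.
\end{enumerate}

\begin{lemma}\label{last-lemma}
If $s-s_*<2^{-3\Lambda}$, then the algorithm stops at the trial $s'=0$.
\end{lemma}

\begin{proof}
By (c), no non-constant function $g_l(\gamma(y))$ vanishes in $(s_*,s]$. So the current frame sorts $\gamma(s_*)$. We have $g_k(\gamma(s))\ge f(s)/r>2^{-2\Lambda}$, so (b) gives $g_k(\gamma(s_*))>0$.

Assume that neither call in the trial at $0$ rejects. If $s_*=0$, then Lemma \ref{compare-lemma} with $\xi=\gamma(0)$ shows that the trial succeeds.

Suppose that $s_*>0$. The vector $u_k$ is the same for the current frame and for $\E'$. Apply \eqref{expansion-eqn} to $\gamma(0)$ with $\E'$, and to $\gamma(s_*)$ with the current frame. This gives
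\[
\gamma(0)\in C(\beta)+\RR u_k,\qquad\gamma(s_*)\in C(\beta)+\RR_{>0}u_k.
\]
Taking convex combinations, we get $\gamma(y)\in C(\beta)$ for $y$ slightly smaller than $s_*$. This contradicts the definition of $s_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sort-thm}]
We argue by induction on $r$. Mark the endpoints of $J$ and the endpoints of the non-empty intervals $\{y\in J\mid f(y)\le2^j\}$ for $|j|\le\Lambda$. There are $O(\Lambda)$ marked points. Let $\rho(s)$ be the distance from $s$ to the nearest one.

Consider a round that is not the last. Then $s-s_*\ge2^{-3\Lambda}$ by Lemma \ref{last-lemma}. The hypotheses of Lemma \ref{step-lemma} hold for $d=2^{-3\Lambda}$, by (a) and (b). They also hold for $d=\rho(s)$ when this is positive, because on $[s-\rho(s),s+\rho(s)]$ the values of $f$ lie between two consecutive powers of $2$. Since the trial steps are the powers of $2$ in decreasing order, the round decreases $s$ by at least
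\begin{equation}\label{progress-eqn}
\frac{\max\{\rho(s),2^{-3\Lambda}\}}{16r}.
\end{equation}
In particular, a round has $O(\Lambda)$ trials, and $s$ is always a dyadic rational with $O(\Lambda)$ bits.

Group the rounds according to the marked point nearest to $s$, and according to whether $\rho(s)$ lies in $[0,2^{-3\Lambda})$ or in one of the ranges $[2^j,2^{j+1})$ with $-3\Lambda\le j\le\Lambda$. There are $O(\Lambda^2)$ groups. By \eqref{progress-eqn}, each contains $O(r)$ rounds. So one call to \textsc{Sort} makes $O(r\Lambda^3)$ recursive calls, all on shorter frames.

Those frames are frames of vectors bounded by $\beta$, and Step 1 is repeated in each call. Hence the same $\Lambda$ serves at every depth of the recursion. The total number of calls is $\Lambda^{O(r)}$, and each does a polynomial amount of work outside its recursive calls.
\end{proof}

\section{Short certificates for real roots}\label{roots-sec}

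By Theorem \ref{exc-thm}(2), verifying a frame of length $n$ comes down to verifying that its vectors are real roots. The usual test applies simple reflections until a simple root is reached. This can take exponentially many steps, as the roots $(j+1,j)$ of $\Theta_2$ show. We prove that slow progress is always caused by a Dynkin or Euclidean subgraph, where the reflections can be grouped.

In this section, $a_{ij}$ is the number of edges between the vertices $i$ and $j$ in the underlying graph of $Q$, and coordinates are written as subscripts. A set $T$ of vertices is \emph{tame} if the full subgraph on $T$ is a connected Dynkin or Euclidean graph. Let $\mathcal W_T$ be the group generated by the $s_{e_i}$ with $i\in T$.

\begin{lemma}\label{descent-lemma}
There is an absolute constant $c>0$ with the following property. For every non-simple positive real root $\eps$, there are a tame set $T$ and an element $\pi\in\mathcal W_T$ of length at most $|\eps|$ such that $\pi\eps$ is a positive real root and $|\pi\eps|\le(1-c/n^4)|\eps|$.
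\end{lemma}

\begin{proof}
Let $H=\eps_p$ be the largest coordinate of $\eps$, and put
\[
\theta=\frac H{48n},\qquad x_i=(\eps,e_i),\qquad D=\sum_i\eps_i|x_i|.
\]
Since $\sum_i\eps_ix_i=2$, we have $2\le D\le2|\eps|\max_ix_i$. If $D\ge\theta^2/72$, then
\[
\max_ix_i\ge\frac{\theta^2}{144|\eps|}\ge\frac{|\eps|}{144\cdot48^2\,n^4},
\]
and the reflection at a vertex with largest $x_i$ does what is required.

Assume from now on that $D<\theta^2/72$, so that $\theta>12$. Let $T$ be the connected component of $p$ in $\{i\mid\eps_i\ge\theta\}$, and let $v$ be the restriction of $\eps$ to $T$. We use the following standard identity, which is checked by expanding both sides. If $y$ and $z$ are supported on $T$ and $y$ is positive there, then
\begin{equation}\label{ground-eqn}
(z,z)=\sum_{i\in T}(y,e_i)\frac{z_i^2}{y_i}+\sum_{\{i,j\}\subseteq T}a_{ij}y_iy_j\Big(\frac{z_i}{y_i}-\frac{z_j}{y_j}\Big)^2 .
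\end{equation}

\emph{The set $T$ is tame.} For $i\in T$ we have $(v,e_i)\ge x_i$ and $v_i\ge\theta$. So \eqref{ground-eqn} with $y=v$ gives $(z,z)\ge-(D/\theta^2)\max_iz_i^2$. In particular, $(z,z)>-2$ whenever all entries of $z$ lie in $[0,12]$. If $T$ were not tame, its graph would properly contain a Euclidean subgraph. The null root $\delta$ of that subgraph has entries between $1$ and $6$. If there is a further edge between two vertices of the subgraph, then $(\delta,\delta)\le-2$. Otherwise there is a further vertex $j\in T$ adjacent to it, and $z=2\delta+e_j$ satisfies $(z,z)\le-2$. Both cases are impossible.

\emph{All coordinates of $\eps$ on $T$ are at least $H/8$.} If $j\notin T$ is adjacent to $T$, then $\eps_j<\theta$ and $\sum_{i\in T}a_{ij}\eps_i\le2\eps_j-x_j$. Therefore
\[
(v,v)=\sum_{i\in T}\eps_ix_i+\sum_{j\notin T}\eps_j\sum_{i\in T}a_{ij}\eps_i\le D+2n\theta^2\le3n\theta^2.
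\]
Let $\delta$ be the highest root of $T$ if $T$ is Dynkin, and the null root if $T$ is Euclidean. Then $1\le\delta_i\le6$ and $(\delta,e_i)\ge0$ for $i\in T$. Apply \eqref{ground-eqn} with $y=\delta$ and $z=v$, and use the Cauchy--Schwarz inequality along a path from $p$ to $i$. This gives
\[
\Big(\frac{v_p}{\delta_p}-\frac{v_i}{\delta_i}\Big)^2\le n\,(v,v)\le3n^2\theta^2.
\]
Hence $v_i\ge H/6-2n\theta=H/8$ for all $i\in T$.

\emph{Construction of $\pi$.} There is a sequence of simple reflections that takes $\eps$ to a simple root through positive roots, each reflection lowering one coordinate. Stop it just before the first reflection at a vertex $j\notin T$ adjacent to $T$, or run it to the end if there is no such reflection. Let $\eps'$ be the root reached. In the first case $(\eps',e_j)>0$, so $\eps'_i<2\eps'_j<2\theta$ for any neighbor $i\in T$ of $j$. In the second case $\eps'_p\le1<2\theta$. So in both cases some coordinate on $T$ has dropped by at least $H/8-2\theta\ge H/12$.

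Let $\pi$ be the product of those reflections used so far that belong to vertices of $T$. The other reflections used are at vertices not adjacent to $T$. Hence $\pi\eps$ agrees with $\eps'$ on $T$ and with $\eps$ outside $T$. It is therefore a positive real root, and $|\pi\eps|\le|\eps|-H/12\le(1-1/(12n))|\eps|$.
\end{proof}

\begin{prop}\label{root-prop}
The problem of deciding whether a non-negative vector, written in binary, is a real root of a given quiver is in $\NP$.
\end{prop}

\begin{proof}
If an integral vector $\rho$ is supported on a tame set and $\langle\rho,\rho\rangle=1$, then $\rho$ is a real root \cite[Proposition 5.10]{Kac90}, so $s_\rho$ lies in the Weyl group. A certificate for $\eps$ is a list of such vectors, together with their tame sets, whose reflections take $\eps$ to a simple root. It can be checked in polynomial time, and it proves that $\eps$ is a real root.

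Conversely, let $\eps$ be a positive real root. After $O(n^4\log|\eps|)$ applications of Lemma \ref{descent-lemma} we reach a simple root. It remains to write each $\pi\in\mathcal W_T$ as a short product of reflections of the allowed kind. If $T$ is Dynkin, then $\pi$ has length $O(n^2)$.

Let $T$ be Euclidean, with null root $\delta$, and let $T_0$ be the Dynkin graph obtained by deleting an extending vertex. Then $\mathcal W_T$ is the semidirect product of $\mathcal W_{T_0}$ and the root lattice of $T_0$, and the elements $s_{e_i}s_{e_i+k\delta}$ with $k\in\ZZ$ are the translations by the multiples of $e_i$ \cite[Chapter 6]{Kac90}. Since $\pi$ has length at most $|\eps|$, its translation part is a sum of at most $|\eps|$ roots of $T_0$. Thus $\pi$ is the product of an element of $\mathcal W_{T_0}$ and of elements $s_{e_i}s_{e_i+k_i\delta}$, one for each $i\in T_0$, with $|k_i|\le6|\eps|$. This uses $O(n^2)$ reflections in vectors with $O(\log|\eps|)$-bit entries.
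\end{proof}

\section{Moment cones and the proof of Theorem \ref{main-thm}}\label{proof-sec}

\begin{proof}[\textbf{Proof of Theorem \ref{main-thm}}]
Deleting the vertices where $\beta$ vanishes, we may assume that $\beta$ is sincere. Let $\E_0$ be the frame of simple dimension vectors. Its span is $\RR^{Q_0}$.

\smallskip
(1) Given a rational vector $\gamma$, run \textsc{Sort} on $\E_0$ and $\gamma$. There are three possibilities for the output frame.
\begin{itemize}
\item It rejects $\gamma$. Then Proposition \ref{ineq-prop}(3) gives an inequality that holds on $P(\beta)$ and fails at $\gamma$.
\item It sorts $\gamma$, and $\tau_1(\gamma)>1$ or $\tau_n(\gamma)<0$. Then Proposition \ref{ineq-prop}(1) gives such an inequality.
\item It sorts $\gamma$, and all levels of $\gamma$ lie in $[0,1]$. Then \eqref{expansion-eqn} expresses $\gamma$ as a convex combination of $0,u_1,\ldots,u_n$, so $\gamma\in P(\beta)$.
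\end{itemize}
We thus have an exact separation oracle for $P(\beta)$, a polytope whose vertices are integral with entries at most $|\beta|$. By the ellipsoid method \cite[Theorem 6.4.9]{GLS}, any linear function can be maximized over it in polynomial time with polynomially many oracle calls. Theorem \ref{sort-thm} now gives the stated running time.

By Theorem \ref{King-thm}, the answer to Problem \ref{main-problem} is yes exactly when $\sigma\cdot\beta=0$ and the maximum is $0$. The claim about $\hom$ and $\ext$ follows from Theorem \ref{Schofield-thm}.

\smallskip
(2) A frame of length $n$ has entries at most $|\beta|$. By Theorem \ref{exc-thm}(2) and Proposition \ref{root-prop}, there is a certificate of polynomial size showing that it is a frame. Its closed positions can be recognized by Lemma \ref{flip-lemma}(3). We may assume that $\sigma\cdot\beta=0$, since otherwise the answer is no.

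Suppose that $\sigma\notin\Eff(Q,\beta)$, and choose $\gamma\hookrightarrow\beta$ with $\sigma\cdot\gamma>0$. No frame rejects $\gamma$, so by Theorem \ref{sort-thm} some frame of length $n$ sorts it. By \eqref{expansion-eqn}, $\sigma\cdot u_k>0$ for some $k$. Since $u_k\hookrightarrow\beta$, this frame certifies that $\sigma\notin\Eff(Q,\beta)$.

Suppose that $\sigma\in\Eff(Q,\beta)$. By Theorem \ref{sort-thm} and Proposition \ref{ineq-prop}(3), the cone $C(\beta)$ is defined by the finitely many inequalities $g_k\ge0$, where $k$ runs over the closed positions of the frames of length $n$. By the theorems of Farkas and Carath\'eodory, $-\sigma$ is a non-negative combination of at most $n$ linearly independent gaps of this kind. The coefficients have polynomial size by Cramer's rule. The corresponding frames, positions, and coefficients certify that $\sigma\in\Eff(Q,\beta)$.

\smallskip
(3) We use the standard degree argument for computation trees. Consider the inputs of Example \ref{Kronecker-ex} for $1\le z\le B-2$. The answer is yes exactly when $z$ is even. Suppose that the algorithm uses at most $m$ operations on each of them. Then at most $3^m$ computation paths occur. Along each path, the algorithm tests the signs of at most $m$ rational functions of $z$, whose numerators and denominators have degree at most $2^m$. The non-zero functions among these have at most $3^m\,m\,2^{m+1}$ zeros and poles in all.

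If an interval $[z,z+1]$ contained none of these points, then $z$ and $z+1$ would follow the same path and receive the same answer. So $B-3\le2\cdot3^m\,m\,2^{m+1}$, and $m=\Omega(\log B)$. A strongly polynomial algorithm would use a bounded number of operations on these inputs.
\end{proof}

To deduce the corollary, we attach arms to the vertices of $Q$, as in \cite{CBG,CCK}. We use one vertex for each distinct eigenvalue.

\begin{proof}[\textbf{Proof of Corollary \ref{main-cor}}]
For integral $\unlm$, membership in $\Delta(Q,\beta)$ is equivalent to $K^\beta_{\unlm}>0$ by the saturation theorem of \cite{DW00}; see \cite{VW}.

Fix a vertex $x$. Let $\lambda_1>\cdots>\lambda_q$ be the distinct values of $\lambda(x)$, with multiplicities $m_1,\ldots,m_q$. Attach to $x$ an arm $x_1\to\cdots\to x_q=x$, and put
\[
\widetilde\beta(x_i)=m_1+\cdots+m_i,\qquad\widetilde\sigma(x_i)=\lambda_i-\lambda_{i+1}\ \ (i<q),\qquad\widetilde\sigma(x)=\lambda_q.
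\]
Doing this at every vertex gives an acyclic quiver $\widetilde Q$ with $p$ vertices, together with $\widetilde\beta$ and $\widetilde\sigma$.

Let $A_i$ be the matrix on the arrow $x_i\to x_{i+1}$, with $A_0=0$. For $\widetilde Q$, the equations in Theorem \ref{King-thm}(4) along this arm are
\[
A_i^*A_i-A_{i-1}A_{i-1}^*=(\lambda_i-\lambda_{i+1})\Id\quad(i<q),\qquad\phi_x(W)-A_{q-1}A_{q-1}^*=\lambda_q\Id,
\]
where $W\in\rep(Q,\beta)$. The matrices $A_i^*A_i$ and $A_iA_i^*$ have the same non-zero eigenvalues. By induction on $i$, the first $q-1$ equations are solvable, and they force $A_{q-1}A_{q-1}^*$ to have the eigenvalues $\lambda_j-\lambda_q$ with multiplicities $m_j$. Multiplying $A_{q-1}$ on the left by a unitary matrix, we obtain every Hermitian matrix with this spectrum.

So the equations along the arm can be solved exactly when $\phi_x(W)$ has spectrum $\lambda(x)$. Hence $\unlm\in\Delta(Q,\beta)$ if and only if $\widetilde\sigma\in\Eff(\widetilde Q,\widetilde\beta)$, and Theorem \ref{main-thm} applies.
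\end{proof}

\begin{remark}\label{cycles-rmk}
Let $Q$ be a quiver that may have loops and oriented cycles. Form the bipartite quiver with vertices $x',x''$ for $x\in Q_0$, an arrow $x'\to x''$ for each $x$, and an arrow $(ta)'\to(ha)''$ for each $a\in Q_1$. Give both $x'$ and $x''$ the dimension $\beta(x)$.

In a general representation the maps $x'\to x''$ are invertible, so it determines a general representation $W$ of $Q$. Its subdimension vectors $(\gamma',\gamma'')$ satisfy $\gamma'\le\gamma''$, and those with $\gamma'=\gamma''$ are exactly the subdimension vectors of $W$. Give $x'$ the weight $\sigma(x)+R$ and $x''$ the weight $-R$, where $R>\sum_x|\sigma(x)|\beta(x)$. Then $(\gamma',\gamma'')$ has weight $\sigma\cdot\gamma'-R\,|\gamma''-\gamma'|$, which is negative unless $\gamma'=\gamma''$. So the maximum in Theorem \ref{main-thm}(1) is unchanged, and so is the weight of the total dimension vector. Parts (1) and (2) of the theorem therefore hold for all quivers.
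\end{remark}

\end{document}
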